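\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\area}{{\rm area}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\old}{old}

\title[Siegel-Veech constants in arbitrary degree]
{Siegel-Veech constants of Hurwitz spaces\\ in large genus and arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, M\"oller and Zagier found the large genus expansions of the Masur-Veech volume and the area Siegel-Veech constant of the principal stratum by counting torus coverings whose degree tends to infinity first. We show that no limit in the degree is needed. For every ramification profile and every degree $d\ge5$ we give complete large genus expansions of the area Siegel-Veech constant of the Hurwitz space and of the number of connected coverings, with error terms that depend neither on the profile nor on~$d$. In particular the Siegel-Veech constant is $\frac12+O(1/g+1/d)$. The two spin parities have the same expansions. For simple branching the coefficients are polynomials in $h=(4g-4)/d$ and in quasimodular forms evaluated at $q=e^{-h}$.

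Part~I bounds the contribution of coverings with many cylinders. Part~II uses this bound to reduce the count, in degrees up to $\exp(g^{1/100})$, to partitions with a long row or column. Part~III passes to all degrees by means of quasimodularity and derives the expansions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

The Masur-Veech volume and the area Siegel-Veech constant of a stratum of abelian differentials can be read off from the torus coverings in that stratum, in the limit where their degree tends to infinity. Chen, M\"oller and Zagier (\cite{CMZ}) used this to prove the large genus conjectures of Eskin and Zorich (\cite{EZ}) for the principal stratum, with complete expansions in~$1/g$. The minimal stratum was then treated by Sauvaget (\cite{Sa1}). All strata were treated by Aggarwal (\cite{Ag1}, \cite{Ag2}) and by Chen, M\"oller, Sauvaget and Zagier (\cite{CMSZ}), who also found the second terms and compared the volumes of the spin components. Higher terms for volumes are given in~\cite{Sa2}. In all of these results the degree goes to infinity before the genus does. Here we prove expansions for each Hurwitz space by itself, with no relation imposed between degree and genus.

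Let $\Pi=(\mu^{(1)},\dots,\mu^{(n)})$ be a ramification profile, that is, a list of non-empty partitions with all parts at least~$2$. We put
$$ s_i=|\mu^{(i)}|,\qquad s=\sum_i s_i,\qquad 2g-2=s-\sum_i\ell(\mu^{(i)}), $$
and assume that $g$ is an integer. Then $2g-1\le s\le 4g-4$. Throughout the paper
$$ d\;\ge\;\max(5,s_1,\dots,s_n), $$
and $C_i\subset S_d$ is the conjugacy class obtained by completing $\mu^{(i)}$ with fixed points. Consider the tuples $(\alpha,\beta,\gamma_1,\dots,\gamma_n)$ with $\gamma_i\in C_i$ and $\beta^{-1}\alpha^{-1}\beta\alpha=\gamma_n\cdots\gamma_1$ that generate a transitive subgroup of~$S_d$. Let $d!\,N^0_d(\Pi)$ be their number, and let $d!\,c^0_{-1}(d,\Pi)$ be their number when each is weighted by the sum of the reciprocals of the cycle lengths of~$\alpha$. By \cite[Theorem~3.1 and Lemma~6.1]{CMZ}, the Hurwitz space $H_d(\Pi)$ has area Siegel-Veech constant
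$$ c_\area(H_d(\Pi))=\frac3{\pi^2}\,\frac{c^0_{-1}(d,\Pi)}{N^0_d(\Pi)}\,. $$
If $H_d(\Pi)$ is disconnected, this is the average over its components weighted by volume. To state the first two terms of our expansions, set
$$ \zeta_d(2)=\sum_{m=1}^d\frac1{m^2},\qquad Q(x)=\prod_{i=1}^n\Bigl(1-\frac{s_i}x\Bigr),\qquad
\ve=Q'(d)\sum_{k\ge1}\sigma_1(k)\,Q(d)^{k-1}. $$

\begin{itemize}
\item[$\bullet$] (Theorem~\ref{thm:two}) As $g\to\infty$, uniformly in $\Pi$ and $d$, we have $\ve=O(1/g)$ and
\begin{align*}
c_\area(H_d(\Pi))&=\frac3{\pi^2}\bigl(\zeta_d(2)-\ve\bigr)+O(g^{-2}),\\
N^0_d(\Pi)&=2\,|C_1|\cdots|C_n|\,\bigl(1-\ve+O(g^{-2})\bigr).
\end{align*}
\item[$\bullet$] (Theorem~\ref{thm:all}) Both formulas extend to explicit expansions to all orders, with the same uniformity.
\item[$\bullet$] (Theorem~\ref{thm:spin}) If all parts of $\Pi$ are odd, then to all orders each spin parity accounts for half of the coverings and has the same Siegel-Veech constant.
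\end{itemize}

Thus along any sequence of Hurwitz spaces with $g\to\infty$, the Siegel-Veech constant tends to~$\frac12$ if and only if $d\to\infty$. For $d\to\infty$ we have $\ve\to\pi^2/6s$, and we recover \cite[Theorem~1.5]{CMSZ}. In the simply branched case $\Pi=\Tr^{2g-2}$ studied in~\cite{CMZ}, quasimodular forms reappear as the coefficients of the expansion.

\begin{itemize}
\item[$\bullet$] (Theorem~\ref{thm:principal}) Let $s=4g-4$ and $h=s/d$. Uniformly in $d$,
$$ c_\area(H_d(\Tr^{2g-2}))\;\sim\;\frac3{\pi^2}\Bigl(\zeta_d(2)+\frac{\psi_1}{s}+\frac{\psi_2}{s^2}+\cdots\Bigr),\qquad
\psi_1=h^2\,\frac{E_2-1}{24}, $$
where each $\psi_j\in\QQ[h,E_2,E_4,E_6]$ is evaluated at $q=e^{-h}$ and is bounded for $0<h<\infty$. The number of coverings has an expansion of the same kind.
\end{itemize}

The expansions of \cite{CMZ} are the limits of these as $h\to0$.

The closest earlier result at finite degree is due to Chen (\cite[Proposition~1.2]{Ch}). It gives the two-term formula for $c_\area$, with error $O(d^{-2})$, when each $\mu^{(i)}$ is a cycle and $d$ is the length of the longest one. In that case all coverings are connected and only hook partitions contribute. Hurwitz numbers of large genus and fixed degree are studied in \cite{DHR}, \cite{Li} and \cite{ALR}, and coverings of the sphere with $2g/d-\log d\to\infty$ in~\cite{LT}.

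The main term $2\prod|C_i|$ is the contribution of the trivial and the sign character to the Burnside formula. These two characters are known to dominate in many counting problems, see e.g.~\cite{LS}. On the torus they do not dominate when $d$ is large compared with~$g$, and the main term emerges only after the cancellations that occur in passing to connected coverings. The three parts of the paper control these cancellations.

\smallskip
{\bf Part I: Coverings and their cylinders.}
We expand the generating series as a sum over cylinder diagrams, in the manner of \cite{GM}, and record the number of cylinders by an additional variable. A Gaussian matrix integral shows that diagrams with more than $s^{24/25}$ cylinders are negligible. This remains true when a smooth cutoff in the length of the first row or column is inserted into the Burnside formula.

\smallskip
{\bf Part II: Partitions with a long row.}
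With few cylinders, inclusion-exclusion has few terms, and Roichman's character bound (\cite{Ro}) disposes of all partitions without a long row or column, provided that $\log d\le s^{1/100}$. Removing the long row expresses what is left through coverings with less ramification.

\smallskip
{\bf Part III: Expansions in all degrees.}
By the quasimodularity theorems of \cite{BO}, \cite{EO} and \cite{CMZ}, the normalized counting functions are, for large~$d$, sums of polynomials in $1/d$ indexed by the small divisors of~$d$. Markov's inequality carries our estimates for these polynomials to all larger degrees. This use of Markov's inequality is borrowed from the polynomial method of~\cite{CGTV}.

\smallskip
For simple branching we also treat the connected component of primitive coverings (Corollary~\ref{cor:prim}). For other profiles we do not separate components beyond their spin parity. The theorems cannot hold for every component, since the Siegel-Veech constants in hyperelliptic components of strata grow linearly with~$g$.

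\part*{Part I: Coverings and their cylinders}

Section~\ref{sec:gen} puts the two counting problems into one generating series, and Section~\ref{sec:diag} proves two upper bounds for it. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $(x)_k=x(x-1)\cdots(x-k+1)$ and $h=s/d$. For a partition $\mu$, the order of the centralizer of a permutation of type $\mu$ is~$\fz_\mu$, and the dual partition is~$\mu^\vee$. We set $D=q\,d/dq$ and
$$ L(q)=\sum_{k\ge1}\sigma_1(k)q^k=\frac{1-E_2}{24},\qquad\text{so that}\qquad L(e^{-\theta})\le\zeta(2)\,\theta^{-2}\quad(\theta>0). $$

\section{Generating series}\label{sec:gen}

We describe a profile by a finite set $H=H_1\sqcup\dots\sqcup H_n$ of \emph{marks} and a permutation $\pi$ of~$H$ that preserves each~$H_i$. For the profile $\Pi$, the restriction of $\pi$ to $H_i$ has cycle type~$\mu^{(i)}$. We will also need auxiliary profiles in which $\pi$ has fixed points. Let $I$ be the set of cycles of~$\pi$, and for $J\subseteq I$ let $H_J$ be the union of the cycles in~$J$.

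For a partition $\rho$, or a permutation of that cycle type, put
$$ \Ch_\rho(\lambda)=(|\lambda|)_{|\rho|}\,\frac{\chi^\lambda(\rho)}{\chi^\lambda(1)}, $$
where $\rho$ is completed by fixed points inside the character and the value is $0$ if $|\rho|>|\lambda|$. With variables $t_\iota$ $(\iota\in I)$ of square zero and $t^J=\prod_{\iota\in J}t_\iota$, define
$$ f_J=\prod_{i=1}^n\Ch_{\pi|H_J\cap H_i},\qquad f=\sum_{J\subseteq I}t^Jf_J. $$

A \emph{marked covering} of type $J$ and degree $d$ is a triple $(\alpha,\beta,\phi)$. Here the map $\phi:H_J\to\{1,\dots,d\}$ is injective on each $H_J\cap H_i$, so that it carries the restriction of $\pi$ to this set to a permutation $\gamma_i\in S_d$, and we require $\beta^{-1}\alpha^{-1}\beta\alpha=\gamma_n\cdots\gamma_1$. Give the triple the weight $t^Jx^\mu/d!$, where $\mu$ is the cycle type of $\alpha$ and $x^\mu=\prod x_{\mu_j}$. By the Frobenius formula (see the proof of \cite[Proposition~6.3]{CMZ}), the sum of all weights is
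\begin{equation}\label{eq:Zx}
Z^x=\sum_\mu x^\mu\sum_{|\lambda|=|\mu|}\frac{\chi^\lambda(\mu)^2}{\fz_\mu}\,f(\lambda).
\end{equation}
The inner sum is an average of values of~$f$. By the exponential formula, $\log Z^x$ is the sum of the weights of the connected marked coverings.

Let $u$ be one more variable of square zero. Substituting $x_m=(1+u/m)q^m$ and using \cite[Corollary~13.2]{CMZ} turns $Z^x$ into
$$ Z=\sum_\lambda q^{|\lambda|}\bigl(1+uT(\lambda)\bigr)f(\lambda), $$
where $T(\lambda)$ is the sum of the inverse squares of the hook-lengths of~$\lambda$. We write $F=\log Z=\sum_Jt^JF_J$ and $F_J=\sum_dF_J(d)q^d$. All coefficients of $Z$ and $F$ are non-negative. For the profile $\Pi$ we have
\begin{equation}\label{eq:FN}
\frac{F_I(d)}{w}=\frac{N^0_d(\Pi)+u\,c^0_{-1}(d,\Pi)}{|C_1|\cdots|C_n|},\qquad\text{where}\quad w=\prod_{i=1}^n(d)_{s_i}.
\end{equation}
We use the submultiplicative norm $|a+bu|=|a|+|b|$, and $|G|$ denotes the series of the norms of the coefficients of a series~$G$. We write $G\ll G'$ if every coefficient of $G$ is bounded in absolute value by the corresponding coefficient of~$G'$.

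\begin{Lemma}\label{le:qm}
For $J\ne\emptyset$, the coefficients of $1$ and of $u$ in $F_J$ are quasimodular forms over $\QQ$ of mixed weight at most $|H_J|+|J|$. For the profile $\Pi$ and $J=I$ this bound is at most $3s/2$.
\end{Lemma}

\begin{proof}
The function $\Ch_\rho$ is shifted symmetric of weight at most $|\rho|+\ell(\rho)$ (\cite[Section~4]{IO}). In terms of $q$-brackets, the coefficient of $t^J$ in $Z/Z|_{t=0}$ is
$$ \langle f_J\rangle_q+u\bigl(\langle Tf_J\rangle_q-\langle T\rangle_q\langle f_J\rangle_q\bigr). $$
Both terms are quasimodular of mixed weight at most that of $f_J$, by \cite{BO} and \cite[Theorem~16.1]{CMZ}. Now take the logarithm.
\end{proof}

\section{Diagrams}\label{sec:diag}

We let a function on partitions act on the ring of symmetric functions $\RR[p_1,p_2,\dots]$, diagonally in the basis of Schur functions. Then $Z^x=\tr(Xf)$, where $Xp_\mu=x^\mu p_\mu$. Put $p_m^\perp=m\,\partial/\partial p_m$. We need two operators in normally ordered form.

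Choose $0<\vartheta_1<\dots<\vartheta_n<1$ and put $\vartheta(v)=\vartheta_i$ for $v\in H_i$. Consider the pairs $(\tau,z)$, where $\tau$ is a permutation of $H_J$ and $z=(z_v)_{v\in H_J}$ consists of positive numbers with $z_v\equiv\vartheta(\tau v)-\vartheta(v)$ modulo~$\ZZ$. The cycles of $\tau$ and the cycles of $\pi\tau$ are the two kinds of \emph{faces}. The \emph{length} $z(\varkappa)=\sum_{v\in\varkappa}z_v$ of a face $\varkappa$ is a positive integer. We have
\begin{equation}\label{eq:normal}
f_J=\sum_{\tau,z}\ \prod_{\varkappa\text{ cycle of }\pi\tau}p_{z(\varkappa)}\prod_{\varkappa\text{ cycle of }\tau}p^\perp_{z(\varkappa)}.
\end{equation}
Indeed, if $\alpha$ has type $\mu$, then $f_Jp_\mu$ is the sum over all $\phi$ of the $p_{\mu'}$, where $\mu'$ is the type of $\alpha\gamma_n\cdots\gamma_1$. View $\alpha$ as a covering of $\RR/\ZZ$ and place the mark $v$ on the sheet $\phi(v)$ over $\vartheta(v)$. Let $\tau v$ be the next mark after $v$, at distance~$z_v$. The operators $p^\perp$ count the placements with given $(\tau,z)$ and remove the marked circles. Multiplying by the $\gamma_i$ makes the segment starting at $\pi\tau v$ follow the segment starting at~$v$, so the new circles are the cycles of~$\pi\tau$.

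For a function $W$ put $\Delta_mW(x)=W(x+\frac m2)-W(x-\frac m2)$ and $\Delta_\mu=\prod\Delta_{\mu_j}$. Define $O_W(\lambda)=\sum_{\xi\in\lambda}\Delta_1^2W(\ct\xi)$, where $\ct\xi$ is the content of the cell~$\xi$. Then
\begin{equation}\label{eq:OW}
O_W=\sum_{|\mu|=|\nu|>0}\frac{\Delta_\mu\Delta_\nu W(0)}{\fz_\mu\,\fz_\nu}\;p_\mu\,p_\nu^\perp
=\sum_{\mu\ne\emptyset}\frac{\Delta_\mu\Delta_1^{|\mu|}W(0)}{\fz_\mu\,|\mu|!}\,\Ch_\mu.
\end{equation}
For exponential functions $W$ the first equality is the vertex operator formula of Lascoux and Thibon (\cite{LaT}). It follows for all $W$ by linearity, since in each degree only finitely many values of $W$ occur. The second equality follows by applying the operators to $e^{p_1}$, which involves every Schur function and satisfies $\Ch_\mu e^{p_1}=p_\mu e^{p_1}$.

The functional $\tr(X\,\cdot\,)/\tr X$ is computed by Wick's rule, with the contractions
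\begin{equation}\label{eq:contr}
\langle p_m\,p_m^\perp\rangle=\frac{m\,x_m}{1-x_m},\qquad\langle p_m^\perp\,p_m\rangle=\frac m{1-x_m}.
\end{equation}
A \emph{diagram} is a pair $(\tau,z)$ together with a length-preserving matching of the faces of one kind with those of the other kind. Its \emph{graph} has the matched pairs as vertices and the marks as edges: the edge $v$ leads from the $\tau$-cycle of $v$ to its $\pi\tau$-cycle. The lengths agree exactly when $z$ satisfies Kirchhoff's law at each vertex. So on a connected graph, $z$ is determined by its values outside a spanning tree. For $J\neq\emptyset$, Wick's rule and the exponential formula give
\begin{equation}\label{eq:diagrams}
[t^J]\log Z^x=\sum_{\text{connected diagrams}}\ \prod_{\text{pairs}}\frac{m\,x_m}{1-x_m},
\end{equation}
where $m$ is the length of the pair. This is the decomposition into horizontal cylinders when all branch points lie on one horizontal circle. The marks are the saddle connections, the pairs are the cylinders, the factor $m$ counts the twists, and $x_m+x_m^2+\cdots$ records the height.

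\begin{Lemma}\label{le:crude}
For any profile, with fixed points allowed, any $J$ with $b=|H_J|\ge1$ and any $\theta>0$, we have $|F_J|(e^{-\theta})\le C^b\,b!\,\theta^{-b-1}$.
\end{Lemma}

\begin{proof}
Since $F\ll Z$, we have $|F_J(k)|\le4^kk^b$ for $k\ge0$. This proves the lemma for $\theta\ge4$. Let $\theta<4$ and $q=e^{-\theta}$. A permutation $\tau$ with $k$ cycles admits at most $k!$ matchings. Hence there are at most $2^bb!$ choices of $\tau$ and the matching, this being a bound for the number of ordered lists of cycles. Fix one choice, with $k$ pairs of lengths $m_1,\dots,m_k$, and put $|z|=\sum z_v=\sum m_j$. The weight of the diagram is
$$ q^{|z|}\prod_j\frac{m_j}{1-q^{m_j}}\cdot\Bigl(1+u\sum_j\frac1{m_j(1-q^{m_j})}\Bigr). $$
Since $m/(1-q^m)\le(1+\theta m)/\theta\le4e^{\theta m/4}/\theta$, its norm is at most
$$ (4/\theta)^k\,e^{-\theta|z|/2}\Bigl(1+\sum_j\frac4{\theta m_j^2}\Bigr). $$
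Summing over $z_v$ for each of the $b-k+1$ edges outside a spanning tree gives a factor at most $C/\theta$. This bounds the first term by $C^b\theta^{-b-1}$. For the term with index $j$, choose the tree so that it avoids an edge $v$ leaving the $j$-th vertex. This is possible because a graph with a positive circulation has no bridge. Then $m_j\ge\max(1,z_v)$, so the sum of $m_j^{-2}$ over $z_v$ is bounded, and we get $C^b\theta^{-b-1}$ again.
\end{proof}

To record the number of cylinders we substitute
\begin{equation}\label{eq:y}
x_m=\Bigl(1+\frac um\Bigr)\frac{y\,n_m}{1+y\,n_m},\qquad n_m=\frac{q^m}{1-q^m}.
\end{equation}
For $y=1$ this is the previous substitution. The contractions \eqref{eq:contr} become
\begin{equation}\label{eq:contry}
m\,yn_m\Bigl(1+\frac um(1+yn_m)\Bigr)\qquad\text{and}\qquad m\,(1+yn_m)\Bigl(1+\frac um\,yn_m\Bigr).
\end{equation}
From now on $\pi$ is the permutation of the profile~$\Pi$, so that $|H|=s$. Let $\varphi(\tau)$ be the total number of faces of a permutation $\tau$ of~$H$.

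\begin{Lemma}\label{le:faces}
For every integer $M\ge1$ we have $\sum_\tau M^{\varphi(\tau)}\le(s/e)^s\exp\bigl(3M^{3/4}\sqrt s\bigr)$.
\end{Lemma}

\begin{proof}
Let $G$ be an $M\times M$ matrix of independent standard complex Gaussian variables. By Wick's formula, the sum is the expectation of $\prod_{\iota\in I}\tr(GG^*)^{|\iota|}$. All cycles have length $|\iota|\ge2$, so this product is at most $\|G\|_4^{2s}$, where $\|G\|_4=(\tr(GG^*)^2)^{1/4}$. This norm is $1$-Lipschitz for the Euclidean metric and has mean at most $(2M^3)^{1/4}$. Gaussian concentration (\cite{Le}) gives
$$ \mathbb E\,e^{a\|G\|_4}\le\exp\bigl(a(2M^3)^{1/4}+a^2/4\bigr)\qquad(a>0). $$
Now use $x^{2s}\le(2s/ea)^{2s}e^{ax}$ for $x\ge0$, with $a=2\sqrt s$.
\end{proof}

\begin{Prop}\label{prop:tail}
Suppose that $d\ge s^{3/2}$, and that $W$ is a smooth function on $\RR$ with $|W^{(j)}|\le C^j\,j!^{4/3}\,d^{1-j}$ for all $j\ge2$. With the substitution \eqref{eq:y}, let $G$ be either $[t^I]\log\tr(Xf)$ or $[t^I]\bigl(\tr(XO_Wf)/\tr(Xf)\bigr)$. Then
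$$ \sum_{k\ge0}e^k\,\bigl|[y^kq^d]\,G\bigr|\;\le\;d^2\,w\,\exp\bigl(Cs^{19/20}\bigr). $$
\end{Prop}

\begin{proof}
We start with the second series and apply Wick's rule to \eqref{eq:normal} and \eqref{eq:OW}. A term consists of $(\tau,z)$, of $k$ matched pairs of faces, of $j=\varphi(\tau)-2k$ \emph{free} faces contracted with factors of $O_W$, and of an ordered list of $l$ contractions inside~$O_W$. We merge the free faces into one additional vertex of the graph. Dividing by $\tr(Xf)$ leaves the terms with connected graph.

The weight of a term is the product of its contractions, times $1/l!$, times an iterated difference of $W$ divided by the product of its $j+2l$ steps. This last quotient is at most $\sup|W^{(j+2l)}|$. Since $j\le2s$, the factor in front of the contractions is at most
\begin{equation}\label{eq:front}
d\;\Bigl(\frac{Cs^{4/3}}d\Bigr)^j\cdot\Bigl(\frac C{d^2}\Bigr)^l\,\frac{(2l)!^{4/3}}{l!}.
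\end{equation}
We replace it by this bound and set $y=e$. A term that contributes to $q^d$ has at most $2s+d$ contractions. By \eqref{eq:contry}, its $u$-part is therefore majorized by $Cd/(1-q)$ times its value at $u=0$. Moreover $w\ge d^s(1-s/d)^s\ge d^se^{-C\sqrt s}$. So it suffices to show, for $u=0$, that the coefficients of $q^0,\dots,q^d$ have sum at most $d^{s+1}\exp(Cs^{19/20})$. This truncated sum is submultiplicative, which lets us treat the contractions inside $O_W$ separately.

These contractions give $(eL(q))^l$. For $l\ge1$, evaluating at $q=e^{-2l/d}$ shows that its truncated sum is at most $C^ld^{2l}/(2l)!$. With the second factor of \eqref{eq:front} we get $\sum_lC^l(2l)!^{1/3}/l!=O(1)$.

For the other contractions we may assume $|z|\le d$, since those of the cycles of $\tau$ contain the factor~$q^{|z|}$. We bound the truncated sum by $e^s$ times the value at $q=e^{-h}$. Apart from $d\,q^{|z|}$, a pair of length $m$ then contributes at most $C(1+hm)/h$. A free face of length $m$, together with its factor in \eqref{eq:front}, contributes at most $Cs^{1/3}(1+hm)$. The faces have total length at most $2d$, and $1+hm\le s^{1/20}\exp(hm\,s^{-1/20})$. Hence
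$$ \prod(1+hm)\le s^{\varphi(\tau)/20}\exp\bigl(2s^{19/20}\bigr). $$
The graph has $k+1$ vertices, so the sum of $q^{|z|}$ over all $z$ is at most
$$ (1-e^{-h})^{k-s}\le h^{k-s}e^{hs}\le h^{k-s}e^{\sqrt s}. $$
For given $\tau$ there are at most $2^{\varphi(\tau)}$ choices of the free faces, and then at most $k!\le s^k$ matchings. Since $s^k s^{j/3}\le s^{\varphi(\tau)/2}$, the total is at most
$$ d\,e^s\,h^{-s}\exp\bigl(Cs^{19/20}\bigr)\sum_\tau\bigl(Cs^{11/20}\bigr)^{\varphi(\tau)}. $$
By Lemma~\ref{le:faces} the last sum is at most $(s/e)^s\exp(Cs^{73/80})$, which gives the claim.

For the first series there is no factor \eqref{eq:front} and no free face. The graph has only $k$ vertices, which costs a factor $1/h\le d$. The rest of the estimate is the same.
\end{proof}

\part*{Part II: Partitions with a long row}

In this part $0<\eta\le1/100$ is an absolute constant, to be fixed in the proof of Proposition~\ref{prop:cuts}. A partition is \emph{short} if its first row and its first column both have length less than $(1-\eta/3)d$. Section~\ref{sec:short} shows that short partitions can be neglected, and Section~\ref{sec:row} computes the contribution of the others.

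\section{Short partitions}\label{sec:short}

We use the following theorem of Roichman (\cite{Ro}). There are constants $c>0$ and $0<c_0<1$ such that for all $m\ge5$, all partitions $\lambda$ of $m$ and all $\gamma\in S_m$,
\begin{equation}\label{eq:roichman}
\frac{|\chi^\lambda(\gamma)|}{\chi^\lambda(1)}\le\max\Bigl(c_0,\frac{\lambda_1}m,\frac{\lambda^\vee_1}m\Bigr)^{c\,|\supp\gamma|}.
\end{equation}

\begin{Lemma}\label{le:gap}
If $\lambda^1,\dots,\lambda^p$ are short partitions of total size at most $d$, then
$$ [t^I]\;|f(\lambda^1)|\cdots|f(\lambda^p)|\le w\,e^{-cs}. $$
\end{Lemma}

\begin{proof}
Choose disjoint blocks $U_j\subseteq\{1,\dots,d\}$ of sizes $|\lambda^j|$. The left hand side is a product over the branch points. Its $i$-th factor is $(d)_{s_i}$ times the average over $\gamma\in C_i$ of the following quantity: it is $\prod_j|\chi^{\lambda^j}(\gamma|U_j)|/\chi^{\lambda^j}(1)$ if $\gamma$ preserves each $U_j$ and fixes all other points, and it is zero otherwise. We show that this average is at most $e^{-cs_i}$. Put $\eta'=\eta/6$.

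Suppose that one block, say $U_1$, has at least $(1-\eta')d$ elements. Then $|U_1|\ge5$, and the rows and columns of $\lambda^1$ have length at most $(1-\eta')|U_1|$. By \eqref{eq:roichman} our quantity is at most $\exp(-c\,|U_1\cap\supp\gamma|)$. The support of $\gamma$ is a uniformly random set of $s_i$ points. By Maclaurin's inequality the average is at most $(\eta'+(1-\eta')e^{-c})^{s_i}$.

Otherwise, count the remaining points as blocks of size one. Some union $U$ of blocks satisfies $\eta'd\le|U|\le(1-\eta')d$, and it suffices to bound the probability that $\gamma$ preserves~$U$. The set $H_i$ contains at least $s_i/3$ disjoint pairs $\{v,\pi v\}$. Reveal the random injection $\phi$ on $\lceil\eta's_i/4\rceil$ of them in turn. Before each step fewer than $\eta'd/2$ points have been used. So the conditional probability that exactly one member of the next pair lands in $U$ is at least $(\eta'/2)^2$. If this ever happens, then $\gamma$ does not preserve~$U$.
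\end{proof}

A \emph{cutoff} is a sequence $\kappa_r\in[0,1]$ with $\kappa_r=0$ for $r\le(1-\eta)d$ and $\kappa_r=1$ for $r\ge(1-\eta/3)d$. Given a cutoff, put
$$ Y=\sum_\lambda\kappa_{\lambda_1}\,q^{|\lambda|}\bigl(1+uT(\lambda)\bigr)f(\lambda). $$

\begin{Prop}\label{prop:reduce}
If $s$ is large and $\log d\le s^{1/100}$, then for a suitable cutoff
$$ F_I(d)=2\,[t^Iq^d]\,\frac YZ+O\bigl(w\exp(-s^{19/20})\bigr). $$
\end{Prop}

\begin{proof}
Define $Y^\vee$ like $Y$, with $\lambda_1^\vee$ in place of~$\lambda_1$. Dualizing partitions amounts to the substitution $t_\iota\mapsto(-1)^{|\iota|-1}t_\iota$, which fixes $Z$ and~$t^I$. So $Y/Z$ and $Y^\vee/Z$ have the same coefficient of~$t^I$. Put $Z'=Z-Y-Y^\vee$. Since $Y$ and $Y^\vee$ vanish to order greater than $d/2$,
\begin{equation}\label{eq:logs}
\log Z'\equiv\log Z-\frac{Y+Y^\vee}Z\pmod{q^{d+1}}.
\end{equation}
We must therefore bound $[t^Iq^d]\log Z'$. Up to degree $d$, the series $Z'$ involves only short partitions, with weights $1-\kappa_{\lambda_1}-\kappa_{\lambda_1^\vee}\in[0,1]$.

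\smallskip
\emph{The case $d\le s^{3/2}$.} Take any cutoff. Let $F_\le$ and $Z_\le$ be the parts of $F$ and $Z$ of degree at most $d/2$ in~$q$, and put $Z^-=\exp F_\le$. Then $Z'-Z^-$ vanishes to order greater than $d/2$, so
$$ [q^d]\log Z'=[q^d]\,\frac{Z'-Z^-}{Z^-}. $$
Here $1/Z^-$ matters only in degrees below $d/2$, where $1/Z^-\ll Z_\le$. The series $Z^-$ counts the coverings all of whose components have degree at most $d/2$. If the total degree is at most $d$, these components can be collected into three groups of degree at most $d/2$. So $Z^-\ll Z_\le^3$ up to degree~$d$. Our coefficient is thus bounded by a sum over tuples of at most four short partitions of total size~$d$. There are at most $e^{C\sqrt d}$ such tuples, and $T(\lambda)\le d$. Lemma~\ref{le:gap} gives the bound $w\exp(Cs^{3/4}-cs)$.

\smallskip
\emph{The case $d>s^{3/2}$.} Fix an even function $W_0$ that vanishes on $[0,1-\eta]$, satisfies $0\le W_0'\le1$ on $[0,\infty)$ and $W_0'=1$ on $[1-\eta/2,\infty)$, and has $|W_0^{(j)}|\le C^jj!^{4/3}$ for $j\ge2$. One obtains it by integrating twice a bump function of Gevrey class~$4/3$. Put $W(x)=d\,W_0(x/d)$. Then $\kappa_r=W(r)-W(r-1)$ is a cutoff. For $|\lambda|\le d$ only the first row and the first column contribute to $O_W(\lambda)$, and the sum telescopes to $\kappa_{\lambda_1}+\kappa_{\lambda_1^\vee}$.

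With the substitution \eqref{eq:y}, consider the polynomial
$$ \sum_kR_k\,y^k=[t^Iq^d]\,\log\tr\bigl(X(1-O_W)f\bigr). $$
Its value at $y=1$ is the quantity to be bounded. Just as in \eqref{eq:logs}, it is the difference of the coefficients of $q^d$ in the two series of Proposition~\ref{prop:tail}. With $K=s^{24/25}$ this gives
$$ \sum_{k>K}|R_k|\le2d^2w\exp\bigl(Cs^{19/20}-s^{24/25}\bigr). $$

For $k\le K$ we write the trace as in \eqref{eq:Zx} and expand the logarithm as a sum over tuples $(\mu^1,\dots,\mu^p)$ of non-empty partitions, of total size at most~$d$. By Lemma~\ref{le:gap}, each tuple contributes $x^{\mu^1}\cdots x^{\mu^p}$ times a number of absolute value at most $we^{-cs}$. The factors $1+u/m$ in this monomial have a product of norm at most $1+d$. Put $\Theta=\sum_mn_m$. For $u=0$ we have
$$ \sum_mx_m\ll\frac{y\Theta}{1-y\Theta},\qquad\sum_{\mu\ne\emptyset}x^\mu\ll\frac{y\Theta}{1-2y\Theta},\qquad
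\sum_{p\ge1}\Bigl(\sum_{\mu\ne\emptyset}x^\mu\Bigr)^p\ll\frac{y\Theta}{1-3y\Theta}, $$
and these relations hold even when each $x_m$ is replaced by~$|x_m|$. The coefficients of $\Theta$ up to $q^d$ have sum at most~$d^2$. Hence
$$ \sum_{k\le K}|R_k|\le(K+1)(1+d)(3d^2)^K\,w\,e^{-cs}\le w\exp\bigl(Cs^{97/100}-cs\bigr). $$
The two estimates together prove the proposition.
\end{proof}

\section{Removing the first row}\label{sec:row}

We write $(r,\nu)$ for the partition with first row $r$ and remaining rows~$\nu$. A subset $B\subseteq H$ is a union of complete cycles of $\pi$ and of \emph{arcs}, that is, maximal strings $v,\pi v,\pi^2v,\dots$ in $B$ that are not complete cycles. A \emph{closure} of $B$ is a permutation $\rho$ of $B$ that preserves each $B\cap H_i$ and satisfies $\rho v=\pi v$ whenever $v$ and $\pi v$ lie in~$B$. Let $b_i=|B\cap H_i|$, and let $a_i$ be the number of arcs in $B\cap H_i$. Then $B$ has $\prod a_i!$ closures.

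\begin{Lemma}\label{le:row}
For $r\ge\nu_1$ we have
$$ f_I(r,\nu)=\sum_{B,\rho}\ \prod_{i=1}^n(-1)^{a_i}\,(r-a_i)_{s_i-b_i-a_i}\;\Ch_{\rho|B\cap H_i}(\nu), $$
where $B$ runs over the subsets of $H$ and $\rho$ over the closures of~$B$.
\end{Lemma}

\begin{proof}
We may assume $n=1$ and drop the index~$i$. The formula of Stanley and F\'eray, in the form \cite[Theorem~2]{FS}, says that $\Ch_\pi(\lambda)=\sum_{\sigma'\sigma''=\pi}\sgn(\sigma')N^\lambda(\sigma',\sigma'')$. Here $N^\lambda$ counts the maps from $H$ to the cells of $\lambda$ whose column is constant on the cycles of $\sigma'$ and whose row is constant on the cycles of~$\sigma''$.

Let $A$ be the set of marks sent to the first row of $(r,\nu)$, and let $B$ be its complement. Then $\sigma''=\sigma_A\sigma_B$ is a product of permutations of $A$ and~$B$, and $\pi'=\pi\sigma_A^{-1}$ runs over the permutations of $H$ that agree with $\pi$ on~$B$. The first return map $\rho$ of $\pi'$ to $B$ is a closure of~$B$. Suppose that $\pi'$ has $l$ cycles inside~$A$. Then $\sigma'=\pi'\sigma_B^{-1}$ has the same cycles inside $A$, each with $r$ possible columns, and its first return map to $B$ is $\rho\sigma_B^{-1}$. Summing over $\sigma_B$ therefore gives $(-1)^{|A|}(-r)^l\Ch_\rho(\nu)$.

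To construct all $\pi'$ with given $\rho$, start with the $a$ paths $v\mapsto\pi v\mapsto\rho v$, where $v$ is the end of an arc. Then insert the other $|A|-a$ elements of $A$ one at a time, either as a new cycle or directly after an element of $A$ already placed. This gives the factor $(-1)^{|A|}\prod_{j=a}^{|A|-1}(j-r)=(-1)^a(r-a)_{|A|-a}$.
\end{proof}

Adding a cell $\xi$ to $\nu$ changes exactly one hook-length in the first row of $(r,\nu)$, from $r-\ct\xi$ to $r+1-\ct\xi$. Hence
$$ T(r,\nu)=T(\nu)+\zeta_r(2)-\sum_{\xi\in\nu}\Delta_1V_r(\ct\xi),\qquad V_r(x)=(r+\tfrac12-x)^{-2}. $$
For $|\nu|<r$, formula \eqref{eq:OW} rewrites this as
\begin{equation}\label{eq:Trow}
1+uT(r,\nu)=\bigl(1+uT(\nu)\bigr)\sum_{|\rho_0|\le|\nu|}e_{\rho_0}(r)\Ch_{\rho_0}(\nu),
\end{equation}
where
$$ e_\emptyset(r)=1+u\,\zeta_r(2),\qquad e_{\rho_0}(r)=-u\,\frac{\Delta_{\rho_0}\Delta_1^{|\rho_0|-1}V_r(0)}{\fz_{\rho_0}\,|\rho_0|!}\quad(\rho_0\ne\emptyset). $$

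A \emph{cut} $\Gamma=(B,\rho,\rho_0)$ consists of a subset $B\subseteq H$, a closure $\rho$ of~$B$, and a partition~$\rho_0$. We regard $(\rho_0,\rho)$ as a profile with one more branch point, and put
$$ a_0=\ell(\rho_0),\qquad b_0=|\rho_0|,\qquad a=\sum_{i=0}^na_i,\qquad b=\sum_{i=0}^nb_i. $$
The cycles of $\pi$ contained in $B$ are called \emph{old}, and their number is $\old\Gamma$. The other cycles of $(\rho_0,\rho)$ are called \emph{new}; there are at most $a$ of them. The \emph{order} of the cut is $\ord\Gamma=b-\old\Gamma$, which is at least $b/2$. Define
\begin{align*}
\Phi_\Gamma&=\sum_k\Phi_\Gamma(k)\,q^k=\sum_{\{J_1,\dots,J_p\}}F_{J_1}\cdots F_{J_p},\\
P_\Gamma(k)&=e_{\rho_0}(d-k)\prod_{i=1}^n(-1)^{a_i}\,\frac{(d-k-a_i)_{s_i-b_i-a_i}}{(d)_{s_i}}.
\end{align*}
The sum defining $\Phi_\Gamma$ runs over the partitions of the set of cycles of $(\rho_0,\rho)$ in which every block contains a new cycle, and the $F_J$ are those of this profile. We have $\Phi_\Gamma(k)=0$ unless $k\ge b_i$ for all $i\ge0$, and we only consider such~$k$. The terms of our expansion are
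\begin{equation}\label{eq:Aj}
A_j=\sum_{\ord\Gamma=j}\ \sum_{0\le k<\eta d}P_\Gamma(k)\,\Phi_\Gamma(k).
\end{equation}
The empty cut has $\Phi_\Gamma=1$. It is the only cut of order zero and the only one with $\Phi_\Gamma(0)\ne0$, so $A_0=1+u\zeta_d(2)$. By Lemma~\ref{le:qm}, the series $\Phi_\Gamma$ occurring in $A_j$ belong to a finite list of quasimodular forms that depends only on~$j$.

\begin{Prop}\label{prop:cuts}
For every cutoff we have
\begin{equation}\label{eq:exact}
\frac1w\,[t^Iq^d]\,\frac YZ=\sum_\Gamma\sum_{0\le k<\eta d}\kappa_{d-k}\,P_\Gamma(k)\,\Phi_\Gamma(k).
\end{equation}
If $\eta$ is small enough, then for all $d$, all $N\ge1$ and all real $K$ with $1\le K\le\eta d$,
\begin{equation}\label{eq:dyadic}
\sum_{\ord\Gamma\ge N}\ \sum_{K/2<k\le K}|P_\Gamma(k)|\,|\Phi_\Gamma(k)|\le2\,(CK/d)^N\,e^{-hK/8}.
\end{equation}
The cuts with $\rho_0\ne\emptyset$ satisfy this bound with an additional factor $1/d$. Consequently $A_j=O_j(s^{-j})$, and \eqref{eq:exact} equals $A_0+\dots+A_{N-1}+O_N(s^{-N})$.
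\end{Prop}

\begin{proof}
Up to degree $d$, the sum defining $Y$ runs over all $(r,\nu)$ with $r>(1-\eta)d$, the condition $\nu_1\le r$ being automatic. Insert \eqref{eq:Trow}, and Lemma~\ref{le:row} for each~$f_J$. The numerical factor in that lemma depends only on the set $A$ of marks in the first row. For fixed $A$, the cycles of $\pi$ disjoint from $A$ are distributed in all possible ways between $Y$ and~$1/Z$. These are the old cycles of the cuts with $B=H\smallsetminus A$. For each such cut we are thus left with the following operation on the series $Z=e^F$ of the profile $(\rho_0,\rho)$: take the coefficient of the product of the new variables, divide by the value of $Z$ where these variables vanish, and take the coefficient of the product of the old variables. The result is $\Phi_\Gamma$. This proves \eqref{eq:exact}.

Now let $\Gamma$ be non-empty and $k\le\eta d$. The constants in the next estimates do not depend on $\eta\le1/100$. Since $a_i\le b_i\le k$, for $i\ge1$ we have
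\begin{equation}\label{eq:poch}
0\le\frac{(d-k-a_i)_{s_i-b_i-a_i}}{(d)_{s_i}}=\frac{(d-s_i)_{k-b_i}}{(d)_{k+a_i}}
\le\Bigl(\frac2d\Bigr)^{a_i+b_i}e^{\,b_i-s_ik/d}.
\end{equation}
For $\rho_0\ne\emptyset$, bounding the difference in $e_{\rho_0}$ by a derivative gives
$$ |e_{\rho_0}(d-k)|\le\frac{(a_0+b_0)!}{b_0!\,|{\rm Aut}\,\rho_0|}\Bigl(\frac2d\Bigr)^{a_0+b_0+1}\le C^{b_0}d^{-a_0-b_0-1}, $$
because $a_0!/|{\rm Aut}\,\rho_0|$ is at most the number of compositions of~$b_0$. Hence
$$ |P_\Gamma(k)|\le C^b\,d^{-a-b}\,e^{-hk}, $$
with an additional factor $1/d$ if $\rho_0\ne\emptyset$.

Sum the product of the factorials of the block sizes over all partitions of a $b$-element set into $p$ blocks. The result is $\binom{b-1}{p-1}b!/p!$. So Lemma~\ref{le:crude} gives
\begin{equation}\label{eq:Phi}
|\Phi_\Gamma|(e^{-\theta})\le C^b\,b!\sum_{p=1}^a\frac{\theta^{-b-p}}{p!}.
\end{equation}
Take $\theta=b/K$, and put $h_*=\min(1,h)$. Since $b^p\ge p!$, we get
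$$ \sum_{k\le K}|\Phi_\Gamma(k)|\le(CK)^b\sum_{p=1}^a\frac{K^p}{p!^2}\le(CK)^b\,h_*^{-a}\,e^{2\sqrt{hK}}. $$
Put $d_*=dh_*=\min(d,s)$. We conclude that $\Gamma$ contributes to \eqref{eq:dyadic} at most
$$ x^b\,d_*^{-a}\,e^{-hK/4},\qquad x=C_1K/d, $$
with an absolute constant~$C_1$.

Let $\delta=1/(32+8C_1)$ and fix $\eta\le\delta/C_1$, so that $x\le\delta$. If $\ord\Gamma\ge N$, then $x^b\le(x/\delta)^N\delta^{\ord\Gamma}x^{\old\Gamma}$. We sum $\delta^{\ord\Gamma}x^{\old\Gamma}d_*^{-a}$ over all cuts.
\begin{itemize}
\item[--] A set of $a_i$ arcs has as many closures as orderings, and an arc is determined by its first mark and its length. So the arcs in $H_i$ contribute at most $\sum_{a_i}(2\delta s_i/d_*)^{a_i}\le\exp(4\delta s_i/d_*)$, where we used $s_i\le d_*$.
\item[--] Each cycle of $\pi$ is old or not, and has length at least two. These choices contribute at most $(1+\delta x)^s$.
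\item[--] The partitions $\rho_0$ contribute at most $\sum_{b_0}(2\delta)^{b_0}\le2$.
\end{itemize}
Since $s/d_*\le1+hK$ and $xs=C_1hK$, the product of these bounds is at most $2e^{4\delta}e^{hK/8}$. This proves \eqref{eq:dyadic}.

Finally, note that $K/d=hK/s$, and sum \eqref{eq:dyadic} over $K=\eta d,\eta d/2,\eta d/4,\dots$. The cuts of order at least $N$ contribute $O_N(s^{-N})$. The terms with $k>\eta d/3$, which are the only ones where $\kappa_{d-k}\ne1$, contribute $O(e^{-cs})$.
\end{proof}

\part*{Part III: Expansions in all degrees}

Section~\ref{sec:extra} proves a general statement about Fourier coefficients of quasimodular forms. In Section~\ref{sec:main} it removes the restriction on the degree, and we compute the first terms of the expansions. Section~\ref{sec:spin} treats spin parity.

\section{Extrapolating Fourier coefficients}\label{sec:extra}

\begin{Prop}\label{prop:extra}
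Let $s$ be large and $d_0=\exp(s^{1/200})$. Let $G=\sum_dG(d)q^d$ be a quasimodular form over $\QQ$ of mixed weight at most $3s/2$, with $|G|(e^{-\theta})\le C^ss!\,\theta^{-s-1}$ for all $\theta>0$. Suppose that $v\in\RR$ and
$$ |d^{-s}G(d)-v|\le\delta\qquad\text{for } d_0\le d\le d_0^2. $$
Then $|d^{-s}G(d)-v|\le s^C(\delta+e^{-s})$ for all $d\ge d_0$.
\end{Prop}

\begin{proof}
We first bound the homogeneous parts $G_k$ of~$G$. Put $G_{k,j}=\mathfrak d^jG_k/j!$, where $\mathfrak d=12\,\partial/\partial E_2$. View these as functions of $\tau$, with $q=e^{2\pi i\tau}$. If $\gamma\in{\rm SL}(2,\ZZ)$ has bottom row $(m,m')$, then
\begin{equation}\label{eq:transf}
(G\circ\gamma)(\tau)=\sum_{k,j}(m\tau+m')^{k-j}\Bigl(\frac m{2\pi i}\Bigr)^j\,G_{k,j}(\tau).
\end{equation}
This is a polynomial in $(m,m')$ of degree at most $3s/2$. Let $\Im\tau=\frac12$ and $|\Re\tau|\le\frac12$, and let $m$ and $m'$ run over two disjoint sets of $2s$ primes below~$s^2$. Then $\Im\gamma\tau\ge s^{-5}$, and on this half-plane $G$ is bounded by~$s^{Cs}$. By Lagrange interpolation the coefficients of the polynomial are bounded by $s^{Cs}$, and so are its coefficients in the variables $m$ and $m\tau+m'$. By the maximum principle, $|G_{k,j}(\tau)|\le s^{Cs}$ whenever $\Im\tau\ge\frac12$.

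Write $G=G^{\rm Eis}+G^{\rm cusp}$, where the first term is a combination of the constant~$1$ and derivatives of Eisenstein series, and the second is a combination of derivatives of cusp forms. By \cite[Section~9, in particular Proposition~9.2]{CMZ}, for $k-2j\ge2$ the coefficient of $D^jE_{k-2j}$ is $G_{k,j}(\infty)\,(k-2j-1)!/(k-j-1)!$. It is rational and bounded by~$s^{Cs}$. Thus for $d\ge1$ the $d$-th Fourier coefficient of $G^{\rm Eis}$ is
\begin{equation}\label{eq:eis}
\sum_{a,b}c_{a,b}\;d^{a}\sum_{m\mid d}m^{-b},\qquad c_{a,b}\in\QQ,\quad|c_{a,b}|\le s^{Cs},
\end{equation}
where $b$ is odd, $1\le b\le a$, and $2a-b<3s/2$.

It follows that $G^{\rm cusp}$ is also bounded by $s^{Cs}$ for $\Im\tau\ge s^{-5}$, so the interpolation argument applies to it. Its components vanish at infinity, and hence $|G^{\rm cusp}_{k,j}(\tau)|\le s^{Cs}e^{-2\pi\Im\tau}$ for $\Im\tau\ge\frac12$. A point of imaginary part $1/d$ has the form $\gamma\tau$ with $\tau$ in the standard fundamental domain. Then $|m\tau+m'|^2=d\,\Im\tau$ and $|m|\le2|m\tau+m'|$. By \eqref{eq:transf}, the function $G^{\rm cusp}$ is bounded by $s^{Cs}d^{3s/4}$ at all such points. By Cauchy's formula its $d$-th Fourier coefficient satisfies a bound of the same form.

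Let $a$ be maximal such that some $c_{a,b}\ne0$. The sum of \eqref{eq:eis} over $d\le x$ is asymptotic to $\frac{x^{a+1}}{a+1}\sum_bc_{a,b}\,\zeta(b+1)$, and this coefficient is non-zero because the number $\pi$ is transcendental. By hypothesis $\sum_{d\le x}|G(d)|=O_s(x^{s+1})$. Hence $a\le s$.

For $d\ge d_0$, the cuspidal part and the terms with $a\le7s/8$ contribute $O(e^{-s}d^s)$. The other terms have $b>s/4$. In these, the divisors $m>M=s^{C_2}$ contribute $O(e^{-s}d^s)$ if the constant $C_2$ is large enough. So there are polynomials $R_m$ of degree at most $s$ such that
\begin{equation}\label{eq:quasipoly}
d^{-s}G(d)=\sum_{m\mid d,\ m\le M}R_m(1/d)+O(e^{-s})\qquad(d\ge d_0).
\end{equation}

Fix $m\le M$ and put $S_m=\sum_{m'\mid m}R_{m'}-v$. If $p$ is prime and $d_0\le mp\le d_0^2$, then $p>M$, and \eqref{eq:quasipoly} gives $|S_m(1/mp)|\le\delta+O(e^{-s})$. By the prime number theorem with its classical error term, every interval $[x,(1+s^{-3})x]$ with $x\ge d_0/M$ contains a prime. So every point of $[0,1/d_0]$ is within $2s^{-3}/d_0$ of one of these points $1/mp$. On this interval Markov's inequality reads $\max|S_m'|\le2s^2d_0\max|S_m|$. It follows that $\max|S_m|\le2\delta+O(e^{-s})$.

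By M\"obius inversion, $R_1-v$ and the $R_m$ with $2\le m\le M$ are all $O(M(\delta+e^{-s}))$ on $[0,1/d_0]$. Inserting this into \eqref{eq:quasipoly} completes the proof.
\end{proof}

\section{The asymptotic expansions}\label{sec:main}

\begin{Thm}\label{thm:all}
Let $A_j$ be defined by \eqref{eq:Aj}. For every $N\ge1$ we have, as $g\to\infty$,
$$ \frac{N^0_d(\Pi)+u\,c^0_{-1}(d,\Pi)}{2\,|C_1|\cdots|C_n|}=A_0+A_1+\dots+A_{N-1}+O(g^{-N}),\qquad A_j=O(g^{-j}), $$
uniformly in all profiles $\Pi$ and all degrees $d\ge\max(5,s_1,\dots,s_n)$.
\end{Thm}

\begin{proof}
The bound on $A_j$ is part of Proposition~\ref{prop:cuts}. For $\log d\le s^{1/100}$ the expansion follows from \eqref{eq:FN} and Propositions~\ref{prop:reduce} and~\ref{prop:cuts}. This range contains all $d\le d_0^2$.

We claim that for any $j$ and $N'$, the term $A_j$ varies by only $O(s^{-N'})$ in the range $d\ge d_0$. This is clear for $j=0$, so let $j\ge1$. The cuts with $\rho_0\ne\emptyset$ contribute $O(1/d)$. For the others, with $x=hk$,
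$$ P_\Gamma(k)=(-1)^a\,\bigl(1+u\zeta(2)\bigr)\,(h/s)^{a+b}\,(1-x/s)^{s-a-b}\,\bigl(1+O(s^2/d)\bigr). $$
By \eqref{eq:dyadic} the last factor can be dropped at a cost of $O(s^2/d)$. As a function of $1/s$, the expression $e^x(1-x/s)^{s-a-b}$ is holomorphic and $O_j(e^{x/4})$ on the disc $|x/s|\le1/50$. Cauchy's estimate gives, for any $M$ and $x\le\eta s$,
\begin{equation}\label{eq:taylor}
(1-x/s)^{s-a-b}=e^{-x}\,R(x,1/s)+O(s^{-M}e^{-x/2}),
\end{equation}
with a polynomial $R$ that depends only on $a+b$ and~$M$. For $x\ge\eta s$ the term $e^{-x}R$ is itself $O(s^{-M}e^{-x/2})$, so we may extend its sum over all~$k$. By \eqref{eq:Phi} and $\Phi_\Gamma(0)=0$, the function $h^{a+b}|\Phi_\Gamma|(e^{-h/2})$ is bounded for $0<h<\infty$. Up to $O(s^{-M})$, the contribution of $\Gamma$ is therefore a linear combination of the functions
\begin{equation}\label{eq:blocks}
h^{a+b+l}\,(D^l\Phi_\Gamma)(e^{-h}),
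\end{equation}
with bounded coefficients that do not depend on~$d$. These functions are bounded. By \cite[Proposition~9.3]{CMZ}, each agrees with a Laurent polynomial in $h$ up to an exponentially small error as $h\to0$. Hence each is a constant plus $O(h)$. There are $O_j(s^{2j})$ cuts of order $j$, so the claim follows by taking $M=N'+2j$.

Given $N'$, there is thus a constant $v$ with $\sum_{j<N'}A_j=v+O(s^{-N'})$ for all $d\ge d_0$. Since $w=d^s(1+O(s^2/d))$, we get $d^{-s}F_I(d)=2v+O(s^{-N'})$ for $d_0\le d\le d_0^2$. By Lemmas~\ref{le:qm} and~\ref{le:crude}, Proposition~\ref{prop:extra} applies to the coefficients of $1$ and $u$ in~$F_I$. It gives the same formula for all $d\ge d_0$, with error $O(s^{C-N'})$. Now take $N'\ge N+C$.
\end{proof}

\begin{Thm}\label{thm:two}
Let $\ve=Q'(d)\sum_{k\ge1}\sigma_1(k)Q(d)^{k-1}$, where $Q(x)=\prod_i(1-s_i/x)$. As $g\to\infty$, uniformly in $\Pi$ and $d$, we have $0\le\ve=O(1/g)$ and
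\begin{align*}
c_\area(H_d(\Pi))&=\frac3{\pi^2}\bigl(\zeta_d(2)-\ve\bigr)+O(g^{-2})=\frac12+O\Bigl(\frac1g+\frac1d\Bigr),\\
N^0_d(\Pi)&=2\,|C_1|\cdots|C_n|\,\bigl(1-\ve+O(g^{-2})\bigr).
\end{align*}
\end{Thm}

\begin{proof}
We have $0\le Q'(d)Q(d)^{k-1}\le sd^{-2}e^{1-hk}$, and hence $0\le\ve\le e\,\zeta(2)/s$.

A cut of order one with $\Phi_\Gamma\ne0$ has a single mark. For such a cut $\Phi_\Gamma=DF_\emptyset=(1+u)L$, because $\langle T\rangle_q=\sum\sigma_{-1}(k)q^k$ (\cite[Section~13]{CMZ}). The cut with $\rho_0=(1)$ contributes $O(d^{-3}L(e^{-h}))=O(s^{-2})$. For each of the $s_i$ cuts with $B$ a single mark in $H_i$, formula \eqref{eq:poch} gives
$$ P_\Gamma(k)=-\,\frac{1+u\zeta_{d-k}(2)}{(d-k+1)(d-k)}\cdot\frac{(d-s_i)_{k-1}}{(d)_{k-1}}\,\prod_{j\ne i}\frac{(d-s_j)_k}{(d)_k}. $$
The quotients of Pochhammer symbols are products of factors $\max(0,1-s_j/(d-l))$ with $l<k$. Each such factor lies between $1-s_j/d-2s_jl/d^2$ and $1-s_j/d$. Replace the factors by $1-s_j/d$ one at a time, and use $1-s_j/d\le e^{-s_j/d}$ for the remaining ones. The sum of $P_\Gamma(k)$ over these $s$ cuts becomes
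$$ -\bigl(1+u\zeta_d(2)\bigr)\,Q'(d)\,Q(d)^{k-1}+O\Bigl(\frac s{d^2}\Bigl(\frac kd+\frac{sk^2}{d^2}\Bigr)e^{-hk}\Bigr). $$
The error term is $O(s^{-2}h^2e^{-hk/2})$, so its sum against $\sigma_1(k)$ is $O(s^{-2})$. Extending the main term to $k\ge\eta d$ costs $O(e^{-cs})$. Therefore
$$ A_0+A_1=\bigl(1+u\zeta_d(2)\bigr)\bigl(1-(1+u)\ve\bigr)+O(s^{-2}). $$
Now apply Theorem~\ref{thm:all} with $N=2$ and divide the coefficient of $u$ by the constant term.
\end{proof}

\begin{Thm}\label{thm:principal}
Let $n=2g-2$, $s=2n$ and $h=s/d$. There are polynomials $\phi_j,\psi_j\in\QQ[h,E_2,E_4,E_6]$, evaluated at $q=e^{-h}$, such that for every $N$, uniformly in $d\ge5$ as $g\to\infty$,
\begin{align*}
c_\area(H_d(\Tr^n))&=\frac3{\pi^2}\Bigl(\zeta_d(2)+\sum_{j=1}^{N-1}\frac{\psi_j}{s^j}\Bigr)+O(g^{-N}),\\
N^0_d(\Tr^n)&=2\binom d2^{n}\Bigl(1+\sum_{j=1}^{N-1}\frac{\phi_j}{s^j}+O(g^{-N})\Bigr).
\end{align*}
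They are bounded for $0<h<\infty$ and have limits in $\QQ[\pi^2]$ as $h\to0$. The first ones are
$$ \phi_1=\psi_1=-h^2L,\qquad\psi_2=\tfrac12h^4D^2L+(h^4-2h^3)\,DL-h^3L,\qquad\phi_2=\psi_2+\tfrac12\psi_1^2. $$
\end{Thm}

\begin{proof}
Here each $H_i$ has two elements. If $B$ meets exactly $j$ of these sets, then
$$ P_\Gamma(k)=\pm\,\frac{e_{\rho_0}(d-k)}{(d(d-1))^j}\,\Bigl(1-\frac kd\Bigr)^{n-j}\Bigl(1-\frac k{d-1}\Bigr)^{n-j}. $$
We have $e_\emptyset(d-k)/A_0=1-u\sum_{l<k}(d-l)^{-2}$, and $e_{\rho_0}/A_0=e_{\rho_0}$ for $\rho_0\ne\emptyset$.

Let $\Gamma$ be non-empty and substitute $1/d=h/s$ and $k/d=x/s$. Note that $x=hk\ge h\max(1,b_0)$. As a function of $1/s$, the expression $d^{a+b}e^xP_\Gamma(k)/A_0$ is then holomorphic and $O_\Gamma(e^{x/4})$ on the disc $|x/s|\le1/50$, and its Taylor coefficients lie in $\QQ[x,h]$. So the argument of \eqref{eq:taylor} applies, now for all $h>0$. It expands the contribution of $\Gamma$, divided by $A_0$, in powers of $1/s$ starting with~$s^{-a-b}$. The coefficients are $\QQ[h]$-linear combinations of the functions \eqref{eq:blocks}. These combinations are bounded, since they decay as $h\to\infty$. Their components have limits in $\QQ[\pi^2]$ as $h\to0$, by \cite[Proposition~9.3]{CMZ}. The number of cuts isomorphic to $\Gamma$ is a polynomial in $s$ of degree $j<a+b$. Both expansions now follow from Theorem~\ref{thm:all}.

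To order $s^{-2}$ we may ignore the cuts with $\rho_0\ne\emptyset$ and the correction in $e_\emptyset/A_0$. The cuts with a single mark give
$$ -\frac{h^2}s\,(1+u)\sum_k\sigma_1(k)\,e^{-x}\Bigl(1+\frac{2h+4x-hx-x^2}{2s}+\cdots\Bigr). $$
The cuts with two arcs give $\frac{h^4}{2s^2}\bigl((1+u)^2L^2+(1+u)DL\bigr)$. Those with one arc and one old cycle give zero, because a transposition is not a commutator. Adding up and dividing yields the stated values.
\end{proof}

A connected covering is \emph{primitive} if it does not factor through a non-trivial isogeny. By \cite{GK}, the primitive coverings form one connected component of $H_d(\Tr^n)$.

\begin{Cor}\label{cor:prim}
Theorem~\ref{thm:principal} also holds for the component of primitive coverings.
\end{Cor}

\begin{proof}
The torus has $\sigma_1(m)$ connected unramified coverings $E'$ of degree~$m$. Each has $m$ automorphisms and admits $m^n$ lifts of the branch points. So the coverings that factor through one of them contribute at most $\sigma_1(m)m^{n-1}N^0_{d/m}(\Tr^n)$ to $N^0_d(\Tr^n)$.

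The horizontal loop lifts to at most $m$ non-separating simple closed curves on~$E'$. All such curves are equivalent under homeomorphisms of $E'$ that permute the branch points. The cycle lengths of $\alpha$ are multiples of the cycle lengths of the monodromy along these curves. So the contribution to $c^0_{-1}(d,\Tr^n)$ is at most $\sigma_1(m)m^nc^0_{-1}(d/m,\Tr^n)$.

Both counts in degree $d/m$ are $O\bigl(\binom{d/m}2^n\bigr)$, by Theorem~\ref{thm:two} if $d/m\ge5$ and by $F\ll Z$ otherwise. Since $\binom{d/m}2\le m^{-2}\binom d2$, the relative contribution of all $m\ge2$ is $O(\sum_{m\ge2}m^{2-n})=O(2^{-n})$.
\end{proof}

We add three remarks on these theorems.

\smallskip
{\bf 1.} As $h\to0$ we have $\psi_1,\psi_2\to-\zeta(2)$ and $\phi_2\to\frac12\zeta(2)^2-\zeta(2)$. By \cite[Proposition~17.1 and Section~19]{CMZ}, the principal stratum therefore has
$$ c_\area=\frac12-\frac1{8g}-\frac5{32g^2}+\cdots,\qquad
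{\rm vol}_{\rm EMZ}=\frac4{2^{2g-2}}\Bigl(1-\frac{\pi^2}{24g}+\frac{\pi^4-60\pi^2}{1152g^2}+\cdots\Bigr). $$
These are the expansions of \cite{CMZ}, except that the last term is printed with the opposite sign in the arXiv version.

{\bf 2.} If $d=s_1$, then $Q(d)=0$ and $\ve=\frac1d\prod_{i\ge2}(1-s_i/d)$, in agreement with \cite[Proposition~1.2]{Ch}.

{\bf 3.} The hypothesis $d\ge5$ cannot be dropped from Theorem~\ref{thm:two}. If $d=4$ and all $\mu^{(i)}$ equal $(2,2)$, then the two-dimensional character contributes as much as the trivial one.

\section{Spin parity}\label{sec:spin}

Suppose that all parts of $\Pi$ are odd. The differential $\omega$ pulled back from the torus then has zeros of even order, and the \emph{parity} of the covering is that of $h^0(\frac12\operatorname{div}\omega)$. It is additive over components and constant in families.

\begin{Thm}\label{thm:spin}
For every $N$, as $g\to\infty$ and uniformly in $\Pi$ and $d$, the coverings of each parity account for a fraction $\frac12+O(g^{-N})$ of both $N^0_d(\Pi)$ and $c^0_{-1}(d,\Pi)$. In particular the even and the odd part of $H_d(\Pi)$ both have area Siegel-Veech constant $c_\area(H_d(\Pi))+O(g^{-N})$.
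\end{Thm}

We denote by a tilde the generating series in which odd coverings are counted with the sign~$-1$. The proof needs the analogs of \eqref{eq:Zx} and \eqref{eq:roichman}. Let $\widetilde S_d$ be a Schur double cover of $S_d$, with central element~$\epsilon$. A permutation $\gamma$ of odd order has a unique lift $\tilde\gamma$ of odd order. The irreducible representations in which $\epsilon$ acts by $-1$ are called \emph{spin representations}. Up to twisting by the sign they are labeled by the strict partitions~$\lambda$, and we write $\tilde\chi^\lambda$ for their characters (\cite{HH}). Define $\tilde f_J(\lambda)$ like $f_J(\lambda)$, with $\tilde\chi^\lambda(\tilde\gamma)/\tilde\chi^\lambda(1)$ as the character ratio and with the additional sign $\prod_{\iota\in J}(-1)^{(|\iota|^2-1)/8}$. The next lemma is the character formula of \cite{EOP} and \cite{vIS}, stated for each cycle type of~$\alpha$.

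\begin{Lemma}\label{le:spintrace}
We have $\widetilde Z^x=\sum_{\lambda\ \rm strict}(-1)^{\ell(\lambda)}\,x^\lambda\,\tilde f(\lambda)$.
\end{Lemma}

\begin{proof}
Define $j\in\ZZ/2$ by $\tilde\beta^{-1}\tilde\alpha^{-1}\tilde\beta\tilde\alpha=\epsilon^j\tilde\gamma_n\cdots\tilde\gamma_1$, for any lifts of $\alpha$ and~$\beta$. Serre's formula (\cite{Se}), applied to the trivial theta characteristic of the torus, says that the parity is
$$ j+d+\sum_{\iota\in J}\frac{|\iota|^2-1}8+\begin{cases}0&\text{if $\alpha$ and $\beta$ are both even,}\\1&\text{otherwise.}\end{cases} $$
Fix $\alpha$ of type~$\mu$. Let $\psi$ be the sign character if $\alpha$ is even, and the trivial character if $\alpha$ is odd. Apart from the sign included in $\tilde f_J$, the covering then has the sign $(-1)^{\ell(\mu)+j}\psi(\beta)$.

For a spin representation $V$, let $S_V$ be a unitary intertwiner from $V$ to $V\otimes\psi$, and let $S_V=0$ if there is none. By Schur's lemma,
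$$ \frac1{d!}\sum_{\beta\in S_d}\psi(\beta)\tr V(\tilde\beta^{-1}\tilde\alpha^{-1}\tilde\beta\tilde\alpha)=\frac{|\tr(S_VV(\tilde\alpha))|^2}{\dim V}. $$
The function $\frac1{d!}\sum_V\dim V\cdot\tr V$ takes the values $1$ and $-1$ at $1$ and $\epsilon$, and vanishes elsewhere. Hence the coefficient of $t^Jx^\mu$ in $\widetilde Z^x$ is
$$ \frac{(-1)^{\ell(\mu)}}{\fz_\mu}\sum_V|\tr(S_VV(\tilde\alpha))|^2\,\tilde f_J(V). $$
The traces here are the values of spin characters on odd classes and of difference characters on even classes. By Schur's computation of these values (\cite{HH}), they vanish unless $\mu$ is strict and $V$ has the label~$\mu$, and in that case the sum of their squared absolute values is $\prod\mu_i=\fz_\mu$.
\end{proof}

\begin{Lemma}\label{le:spinchar}
Let $m\ge5$, let $\lambda$ be a strict partition of $m$, and let $\gamma\in S_m$ have odd order. Then
$|\tilde\chi^\lambda(\tilde\gamma)|/\tilde\chi^\lambda(1)\le\exp(-c\,|\supp\gamma|/\log m)$.
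\end{Lemma}

\begin{proof}
Let $V$ be the representation, and assume $\gamma\neq1$. The permutations whose lifts act by scalars form a normal subgroup of~$S_m$. It does not contain $A_m$, since the lifts of $(12)(34)$ and $(13)(24)$ anticommute. So the ratio is less than~$1$, and we may assume that $m$ is large.

Lifts of disjoint transpositions anticommute, so $\dim V\ge2^{\lfloor m/4\rfloor}$. The representation $V\otimes V^*$ of $S_m$ contains each $\chi^\nu$ at most $\chi^\nu(1)$ times. Let $k=\lfloor m/(100\log m)\rfloor$. All $\chi^\nu$ with $\nu_1\ge m-k$ occur in the permutation representation on $k$-tuples. So the constituents with $\max(\nu_1,\nu_1^\vee)\ge m-k$ have total dimension at most $2m^{2k}\le e^{-m/4}(\dim V)^2$. Applying \eqref{eq:roichman} to the other constituents, we find that the square of the ratio is at most $e^{-m/4}+\exp(-c\,|\supp\gamma|/\log m)$. Since $1\le|\supp\gamma|\le m$, the lemma follows with a smaller~$c$.
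\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
By Theorem~\ref{thm:two} it suffices to show that $\widetilde F_I(d)=O(ws^{-N})$. By Lemma~\ref{le:spinchar}, the proof of Lemma~\ref{le:gap} remains valid when some of the factors are replaced by $|\tilde f(\lambda)|$ for arbitrary strict partitions~$\lambda$. The bound becomes $w\exp(-cs/\log d)$.

For $\log d\le s^{1/100}$ this is at most $w\exp(-cs^{99/100})$. We repeat the proof of Proposition~\ref{prop:reduce} with $\widetilde Z$ in place of~$Z'$. If $d\le s^{3/2}$, we use $\exp\widetilde F_\le$ in place of~$Z^-$. Both this series and its inverse are majorized by~$Z^-$, so the argument is unchanged. If $d>s^{3/2}$, we consider $[t^Iq^d]\log\widetilde Z^x$ with the substitution \eqref{eq:y}. The coefficients of $y^k$ for $k\le s^{24/25}$ are bounded as before, using Lemma~\ref{le:spintrace}. The parity does not depend on the heights and twists of the cylinders, so $[t^I]\log\widetilde Z^x$ is given by \eqref{eq:diagrams} with a sign for each diagram. Hence Proposition~\ref{prop:tail} bounds the remaining coefficients. In both cases $\widetilde F_I(d)=O(w\exp(-s^{19/20}))$.

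For larger $d$ we apply Proposition~\ref{prop:extra} with $v=0$. Its growth hypothesis holds because $\widetilde F_I\ll F_I$. It remains to check the analog of Lemma~\ref{le:qm}. The function $\tilde f_J$ is a polynomial over $\QQ$ in the odd power sums of the parts of~$\lambda$ (\cite{Iv}). If the $k$-th power sum has weight $k+1$, then $\tilde f_J$ has weight at most $|H_J|+|J|$. For a single cycle this is contained in \cite[Theorem~6.7]{CMSZ}. For a class $\rho$ with several cycles it follows by induction on~$|\rho|$. Indeed, as in \cite[Section~4]{IO}, the product of the class sums of the cycles is the class sum of $\rho$ plus a combination of those of classes $\rho'$ with $|\rho'|<|\rho|$ and $|\rho'|+\ell(\rho')\le|\rho|+\ell(\rho)$, and passing to the double cover only introduces signs. By Lemma~\ref{le:spintrace} and \cite[Proposition~2.1 and Corollary~2.3]{vIS}, the coefficients of $t^J$ and $ut^J$ in $\widetilde Z/\widetilde Z|_{t=0}$ are then quasimodular of mixed weight at most $|H_J|+|J|$. Taking the logarithm gives the weight bound $3s/2$ for $\widetilde F_I$.
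\end{proof}

\end{document}
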